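# Stone duality for resource monoids, and the incompleteness of BI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Docherty and Pym represent BI algebras on frames with a many-valued composition. We determine exactly when the composition can be made single-valued, as it is in the intended resource semantics, and we obtain a Stone-type duality for that semantics. Not every BI algebra qualifies: contrary to a published completeness theorem, BI is incomplete for preordered partial commutative monoids. The gap cannot be closed with boundedly many variables or with canonical axioms, and representability is undecidable for finite algebras. We also prove the Brotherston–Villard conjecture that cross-split is not definable in Boolean BI.

## 1. Introduction

Docherty and Pym [DP] prove that every BI algebra embeds in the algebra of up-sets of its prime filter frame. They extend this to a duality between BI algebras and BI spaces (see also [JL]), and lift the duality to hyperdoctrines. Composition in their frames is many-valued, whereas in the intended models of BI and separation logic it is a partial operation. At the end of their Section 5 they ask how far the dualities can be restricted to such models.

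### Previous results

- BI is incomplete for *total* monoids because of ⊥ [POY]. Galmiche, Méry and Pym [GMP] state that it is complete for *partial* monoids, and this is still reported as known [GP]. The decidability claim of [GMP] was recently refuted by Galatos, Jipsen, Knudstorp and Ramanayake [GJKR], but undecidability does not settle completeness.
- Boolean BI (BBI) is incomplete for partial monoids [LG]. The separating formula concerns invertible elements and holds in every frame with an indivisible unit.
- Jipsen [J] shows that the variety generated by complex algebras of (partial, commutative) semigroups is not finitely based. His signature has Boolean negation and has neither −∗ nor a unit, and his semigroups are unordered.
- Brotherston and Villard [BV] show that several separation properties are undefinable in BBI, and they axiomatize separation theories in a hybrid extension. They conjecture that cross-split is undefinable too. The conjecture is recorded in [DP].

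### New results

Definitions are in Section 2. Let **R** be the variety of BI algebras satisfying every sequent that is valid in all resource monoids.

**Theorem 1 (representation and duality).** There is a computable sequence γ₁, γ₂, … of first-order frame conditions such that the following are equivalent for every BI algebra A.

- (a) A ∈ **R**.
- (b) For some resource semigroup S there is an embedding A → Up(S) preserving ∧, ∨, →, ⊥, ⊤, ∗ and −∗.
- (c) The prime filter frame Pr(A) is covered by a resource semigroup.
- (d) Pr(A) satisfies every γₙ.

Consequently **R** is closed under canonical extensions and is dually equivalent to the category of BI spaces satisfying every γₙ. Likewise, BI hyperdoctrines with fibres in **R** are dual to indexed BI spaces with such fibres.

This strengthens the representation of [DP] to single-valued composition on the largest class for which that is possible. The class is a proper subclass.

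**Theorem 2 (incompleteness).** There are explicit ⊥-free sequents σₘ (m ≥ 1), valid in all resource monoids, such that σ₃ is derivable in neither BI nor BBI. Incompleteness already occurs in the {∧, ∨, −∗}-fragment.

So the completeness statement of [GMP] is false for the Hilbert and bunched sequent calculi of BI. This does not contradict completeness of the labelled tableaux of [GMP] for monoid semantics.

The next two theorems use two discretely ordered monoids. The first is **Q** = (ℚ≥0, +). The second is **I**, the set of finite unions of rational intervals [a,b) under disjoint union. The monoid **I** has all the separation properties listed in [BV, DP]: partial determinism, cancellativity, a single indivisible unit, disjointness, divisibility and cross-split.

**Theorem 3 (no finite or canonical repair).** Let Σ be a set of sequents valid in **Q** such that BBI + Σ derives every σₘ. Then there is no bound on the number of variables in members of Σ, and infinitely many members of Σ are non-canonical.

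This applies to every sound and complete axiomatization, over BI or BBI, of any class of resource monoids containing **Q**, **I**, or the model of heaps with rational fractional permissions.

In particular, no class of monoids defined by a combination of the separation properties has a Sahlqvist axiomatization. Nor does **R**, although **R** is canonical.

**Theorem 4 (undecidability).** Let **V** ⊆ **R** be any class containing all algebras embeddable in Up(**I**). It is undecidable whether a finite BBI algebra belongs to **V**.

Thus condition (d) of Theorem 1 cannot be replaced by finitely many γₙ, or by any condition that is decidable on finite frames.

**Theorem 5.** No set of BBI formulas defines the class of BBI frames with cross-split.

Theorems 3 and 4 make no claim about the logic of the single model of finite heaps without permissions.

**Methods.** Several techniques come from relation algebra and modal logic. Representation games and Monk's Ramsey-type algebras are treated in [HH2], and the saturation argument in [Go]. The strategy for non-canonicity is that of Hodkinson and Venema [HV], with Borsuk graphs here replacing their random graphs. Tiling was used to prove undecidability of representability in [HH1]. All constructions needed for the present setting are given below.

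## 2. Preliminaries

A *BI algebra* is a Heyting algebra with a commutative monoid operation ∗, a unit 1 and a residual −∗. It is a *BBI algebra* if it is Boolean. We read sequents as inequalities. By the Lindenbaum construction, a sequent is derivable in (B)BI from the substitution instances of Σ iff it holds in all (B)BI algebras satisfying Σ.

### Resource semigroups

A *resource semigroup* is a possibly empty preordered set (S, ⊑) with a commutative partial operation satisfying:

- **(Ass)** If (xy)z is defined, then x(yz) is defined and equals it.
- **(Mon)** If x ⊑ y and yz is defined, then xz is defined and xz ⊑ yz.

All subproducts of a defined product are therefore defined. A *resource monoid* also has an element e with xe = x for all x. The Heyting algebra Up(S) of up-sets carries the operations

U ∗ V = {z : xy ⊑ z for some x ∈ U, y ∈ V},

U −∗ V = {x : xy ∈ V whenever y ∈ U and xy is defined}.

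For a monoid M, Up(M) is a BI algebra with 1 = ↑e. A sequent is *valid in M* if it holds in Up(M).

### Frames

A *frame* is a poset X with a commutative operation ∘ from X² to up-sets of X that is antitone in both arguments. On Up(X), let U ∗ V be the union of the sets u∘v with u ∈ U and v ∈ V. Let U −∗ V = {x : x∘u ⊆ V for all u ∈ U}. A discretely ordered resource monoid is in particular a frame.

The frame Pr(A) consists of the prime filters of A, ordered by inclusion, with w ∈ u∘v iff a∗b ∈ w for all a ∈ u and b ∈ v. By the representation theorem of [DP], for every prime filter u:

- **(F1)** a→b ∉ u iff some prime filter v ⊇ u contains a and omits b.
- **(F2)** a∗b ∈ u iff u ∈ v∘w for some v containing a and w containing b.
- **(F3)** a−∗b ∉ u iff w ∈ u∘v for some v containing a and w omitting b.

The BI algebra A⁺ = Up(Pr(A)) is the *canonical extension* of A. We call a sequent *canonical* if it is preserved from A to A⁺ for all BBI algebras A. This is weaker than preservation for all BI algebras, so Theorem 3 holds for either notion.

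### Covers

A *cover* of a frame X is a monotone surjection f from a resource semigroup onto X such that f(xy) ∈ f(x)∘f(y) whenever xy is defined, and:

- **(Up)** If f(x) ≤ u, there is y ⊒ x with f(y) = u.
- **(Split)** If f(x) ∈ u∘v, there are y, z with yz ⊑ x, f(y) ≥ u and f(z) ≥ v.
- **(Join)** If w ∈ f(x)∘v, there is y with xy defined, f(y) ≥ v and f(xy) ≤ w.

**Lemma 1.** If f : S → X is a cover, then f⁻¹ : Up(X) → Up(S) is injective and preserves ∧, ∨, →, ⊥, ⊤, ∗ and −∗.

*Proof.* Injectivity follows from surjectivity, and the lattice operations are clearly preserved. For each of →, ∗ and −∗, one inclusion follows from monotonicity and f(xy) ∈ f(x)∘f(y). The other follows from (Up), (Split) and (Join) respectively. ∎

A cover by a monoid is *unital* if f⁻¹ also preserves 1. In that case every sequent valid in the monoid holds in X.

### Label frames

Suppose L is a nonempty set with a collection of *allowed* triples (x,y;z), symmetric in the inputs x and y. Order L ∪ {e} discretely. Put e∘x = x∘e = {x}, and for x, y ∈ L put x∘y = {z ∈ L : (x,y;z) is allowed}.

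We call the result a *label frame* if (x∘y)∘z = L for all x, y, z ∈ L. Its composition is then associative, so its power set is a BBI algebra with 1 = {e}.

**Lemma 2 (filtration).** Let a valuation on a label frame refute σ. Let ≈ be an equivalence relation on L whose classes agree on all subformulas of σ. Allow a triple of classes iff it has allowed representatives. The result is a label frame refuting σ.

*Proof.* The condition (x∘y)∘z = L passes to the quotient. We show by induction that x and [x] agree on subformulas of σ. Witnesses for φ∗ψ, or against φ−∗ψ, map to witnesses in the quotient. Conversely, a witnessing triple for [x] lifts to a witnessing triple for some x′ ≈ x, and x′ agrees with x on the formula. ∎

We shall construct unital covers of finite label frames by **Q** and **I**. For this it suffices to send the identity to e and label the other elements by members of L so that:

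- every defined product of non-identity elements gives an allowed triple;
- (Split) and (Join) hold at non-identity elements for labels in L.

Surjectivity then follows from (Join), since x∘y is never empty. The instances involving e are immediate.

## 3. Proof of Theorem 1

A *network* over a frame X is a finite preordered set with a commutative partial operation and a monotone map f to X such that f(xy) ∈ f(x)∘f(y). We regard the operation as a ternary relation. An *extension* of a network contains it as an induced substructure, with the same labels. A *request* is an instance, in the network, of the premise of (Ass), (Mon), (Up), (Split) or (Join).

Consider the following game. Player ∀ chooses u ∈ X, and ∃ supplies a one-point network labelled u. In each round ∀ chooses a request, and ∃ must extend the network by at most three points so that its conclusion holds.

Let γₙ say that ∃ can survive n rounds. Only finitely many unlabelled networks can occur, so γₙ is a first-order sentence about (X, ≤, ∘), computable from n.

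**(b) ⇒ (c).** The case of trivial A is clear. Otherwise, expand S by a predicate P_a for the image of each a ∈ A, and pass to an (|A|+ℵ₀)⁺-saturated elementary extension. It is still a resource semigroup, and a ↦ P_a is still an embedding.

Put f(x) = {a : x ∈ P_a}. This is a prime filter, f is monotone, and f(xy) ∈ f(x)∘f(y). Each remaining condition asks that a type be realized. Prime filters are closed under meets and their complements under joins, so the following facts show that these types are finitely satisfiable.

- Surjectivity: if a ∈ u and b ∉ u, then a ≰ b.
- (Up): if f(x) ⊆ u, a ∈ u and b ∉ u, then a→b ∉ f(x).
- (Split): if f(x) ∈ u∘v, a ∈ u and b ∈ v, then a∗b ∈ f(x).
- (Join): if w ∈ f(x)∘v, a ∈ v and b ∉ w, then a−∗b ∉ f(x).

**(c) ⇒ (d).** Player ∃ plays finite induced substructures of the cover.

**(d) ⇒ (b).** Fix a ≰ b in A. It suffices to find a resource semigroup S and a map c ↦ P_c into Up(S) that preserves the operations in (b) and has P_a ⊄ P_b. We can then take the disjoint union over all such pairs.

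Use a first-order language with ⊑, the ternary product relation, a constant r, and unary predicates P_c (c ∈ A) and N_k (k ≥ 0). Let Θ be the following theory.

1. The relation ⊑ is a preorder and the product is a commutative partial operation. The map x ↦ {c : x ∈ P_c} is monotone and takes prime filters as values. If x ∈ P_c, y ∈ P_d and xy is defined, then xy ∈ P_{c∗d}.
2. N₀ ⊆ N₁ ⊆ ⋯, and r lies in N₀ and in P_a ∖ P_b.
3. For each k, every instance of the premise of (Ass) or (Mon) lying in N_k, products included, has its conclusion witnessed in N_{k+1}. Also, for x ∈ N_k and c, d ∈ A, the following hold with all witnesses and products in N_{k+1}:
   - if x ∉ P_{c→d}, some y ⊒ x lies in P_c ∖ P_d;
   - if x ∈ P_{c∗d}, then yz ⊑ x for some y ∈ P_c and z ∈ P_d;
   - if x ∉ P_{c−∗d}, then for some y ∈ P_c the product xy is defined and lies outside P_d.

A finite part of Θ involves item 3 only for k < m, say, and for finitely many pairs c, d. Let ∀ start with a prime filter containing a and omitting b, and let N₀ be the initial network. Given N_k, he makes the finitely many requests required by item 3, choosing labels by (F1)–(F3). Let N_{k+1} be the result.

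Each round adds at most three points, so the number of rounds needed to reach N_m is bounded in advance. By (d), ∃ survives them. The final network, with N_k = N_m for k > m, satisfies the given finite part of Θ.

By compactness Θ has a model. In it, the induced substructure S = ⋃ N_k is a resource semigroup, and c ↦ P_c ∩ S is the required map.

**(a) ⇒ (b).** The class of BI algebras satisfying (b) contains Up(M) for every resource monoid M. It is closed under subalgebras, and under products by taking disjoint unions. By Birkhoff's theorem it remains to prove closure under homomorphic images.

Let h : A → B be surjective, where A satisfies (b), and take a cover f : S → Pr(A). Inverse image under h identifies Pr(B) with the induced subframe

Y = {u ∈ Pr(A) : h⁻¹(⊤) ⊆ u}.

Indeed, if u ∈ Y, a ∈ u and h(a) = h(b), then a→b ∈ u and hence b ∈ u.

The set Y is an up-set. Moreover, u ∈ Y and w ∈ u∘v imply w ∈ Y. To see this, let h(a) = ⊤. Then h(⊤−∗a) = ⊤, so ⊤−∗a ∈ u. Hence w contains (⊤−∗a)∗⊤, and therefore a.

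It follows that f⁻¹(Y) is closed upwards and under defined products, so it is a resource semigroup. For requests with all labels in Y, the witnesses supplied by f lie in f⁻¹(Y). Thus f restricts to a cover of Pr(B). So B satisfies (c), and hence (b).

**(b) ⇒ (a).** Regard A as a subset of Up(S), and let E ⊆ S be its unit. Enlarge ⊑ to the preorder generated by ⊑ and the pairs (x, xk), where k ∈ E and xk is defined. These pairs satisfy (Mon), because (xk)z = (xz)k.

Every U ∈ A remains an up-set, because U∗E = U. In particular, for U, V ∈ A the old sets U∗V and U→V remain up-sets, so they coincide with the new ones. The operation −∗ does not involve the order. We may therefore assume that x ⊑ xk whenever k ∈ E and xk is defined.

Adjoin a new identity e, lying below itself and the elements of E, and above nothing else. By our assumption, M = S ∪ {e} satisfies (Mon), so it is a resource monoid.

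The restriction ρ(U) = U ∩ S from Up(M) onto Up(S) preserves the Heyting operations, since S is an up-set. Also ρ(↑e) = E. Suppose ρU, ρV ∈ A. If e ∈ U, then E ⊆ ρU, so

ρV = E∗ρV ⊆ ρU∗ρV and ρU−∗ρV ⊆ E−∗ρV = ρV.

Thus products involving e make no difference:

ρ(U∗V) = ρU∗ρV and ρ(U−∗V) = ρU−∗ρV.

So ρ⁻¹(A) is a subalgebra of Up(M) with A as a homomorphic image, and A ∈ **R**.

**Consequences.** If A ∈ **R**, then (c) and Lemma 1 show that A⁺ satisfies (b), so A⁺ ∈ **R**. The duality of [DP] sends A to Pr(A) equipped with a topology, and it acts fibrewise on hyperdoctrines. By (a) ⇔ (d), both dualities restrict to the stated full subcategories. ∎

## 4. Proof of Theorem 2

Given m, let N be least such that every m-colouring of the pairs from {0,…,N} has a monochromatic triangle. It exists by Ramsey's theorem, and N = 16 for m = 3. Put

α = p₁ ∨ ⋯ ∨ pₘ and β = α ∧ (α −∗ α).

Define

**σₘ :  β ∗ ⋯ ∗ β ⊢ ⊤ ∗ ⋁_c (p_c ∧ (p_c ∗ p_c)),**

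with N factors on the left.

**Lemma 3.** The sequent σₘ is valid in every resource monoid.

*Proof.* This is the argument of Schur's theorem. If w satisfies the left side, then w ⊒ x₁⋯x_N for some elements x_j satisfying β. For i < j put x_{ij} = x_{i+1}⋯x_j. By induction on j−i, each x_{ij} satisfies α.

Colour the pair {i,j} by some c such that x_{ij} satisfies p_c. Take a triangle i < j < k of a single colour c. Then x_{ik} = x_{ij}x_{jk} satisfies p_c ∧ (p_c∗p_c). The product of the remaining factors satisfies ⊤, so w satisfies the right side. ∎

Graphs are nonempty and undirected, and may have loops. For a graph Γ with vertex set V, let L = V × {1,2,3}, and call the second coordinate the *shade*. Define X(Γ) by forbidding a triple exactly when its three entries have the same shade and no two of them have adjacent vertices.

This is a label frame. Indeed, x∘y contains all points of two shades, so it contains a point w whose shade differs from that of z, and then w∘z = L.

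**Lemma 4.** If Γ has chromatic number χ(Γ) ≤ ℓ, then X(Γ) refutes σ_{3ℓ}.

*Proof.* Let the variables denote the sets C × {i}, where C is a colour class and i is a shade. Then α, β and the left side all denote L. Each p_c ∧ (p_c∗p_c) is empty, so the right side is empty. ∎

Taking Γ to be one vertex without a loop gives a four-point BBI frame refuting σ₃. Its points are e, 1, 2, 3, and its only forbidden triples are (c,c;c). Hence σ₃ is not derivable in BBI or BI.

For the {∧, ∨, −∗}-fragment, let c range over 1, 2, 3 and put

α′ = ⋁_c (p_c ∧ (p_c −∗ q_c)) and β′ = α′ ∧ (α′ −∗ α′) ∧ (r −∗ r).

Consider the following sequent, with 16 copies of β′:

⋀_c ((p_c ∧ q_c) −∗ r) ⊢ β′ −∗ (β′ −∗ ⋯ (β′ −∗ r)).

Suppose y satisfies the left side, each x_j satisfies β′, and yx₁⋯x₁₆ is defined. As before, some x_{ik} satisfies some p_c ∧ q_c. Then yx_{ik} satisfies r, and multiplying by the remaining factors preserves r. So the sequent is valid in all resource monoids.

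In the four-point frame take p_c = {c}, q_c = L ∖ {c} and r = ∅. The left side holds everywhere, β′ denotes L, and the right side fails at e. ∎

## 5. Proof of Theorem 3

**Lemma 5.** If Γ is finite and has a loop, then X(Γ) has a unital cover by **Q**.

*Proof.* Let c be a vertex with a loop. We label the positive elements of an increasing chain of cyclic subgroups of ℚ, keeping all triples (u,v;u+v) allowed. Start with ℤ, labelling every positive integer (c,1).

Suppose D = gℤ has been labelled, with g > 0. Consider a (Split) or (Join) request at a positive p ∈ D. Put a = g/5. Put b = p−a for (Split), and b = p+a for (Join). Give a and b the requested labels.

Let D′ be the cyclic group generated by D, a and the next rational in a fixed enumeration. Choose a shade j different from the shades of a and b. Label all other new positive elements (c,j), and call them *fillers*.

Consider u+v = w with positive entries in D′, not all in D. At least two entries are new.

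- If two entries are fillers, the loop makes the triple allowed.
- If exactly one is a filler, another is a or b, so two shades occur.
- If none is a filler, each new entry is congruent to ±a modulo D. Since a, 3a ∉ D, exactly two entries are new. They are distinct, because 2a ∉ D and all entries are positive. So they are a and b. Using 2a ∉ D again, the equation is a+b = p for (Split) and a+p = b for (Join). This is the requested triple.

There are countably many requests, so we can schedule each at a stage after its element has been labelled. The union of the labellings is the required cover. ∎

**Lemma 6.** If σ is valid in **Q**, there is k such that σ holds in X(Γ) whenever χ(Γ) ≥ k.

*Proof.* Let σ have n subformulas, and put k = 8ⁿ+1. Suppose a valuation on X(Γ) refutes σ. Identify vertices v and v′ when (v,i) and (v′,i) agree on all subformulas for each shade i.

There are at most 8ⁿ classes, so one class contains an edge. The quotient graph Γ′ is therefore finite and has a loop. The corresponding filtration is X(Γ′), which refutes σ by Lemma 2. This contradicts Lemma 5. ∎

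Call a surjective graph homomorphism π : Γ → Γ′ *bounded* if every neighbour of π(v) is the image of a neighbour of v. The induced map X(Γ) → X(Γ′) preserves allowed triples. Moreover, every allowed triple lifts to an allowed triple with any one entry prescribed. If two shades occur, take any lifts. Otherwise, lift an edge that makes the triple allowed. Hence inverse image is an embedding Up(X(Γ′)) → Up(X(Γ)) of BBI algebras.

### The number of variables

Suppose each member of Σ has at most n variables. Take m > 8ⁿ, and let Kₘ be the complete graph on m vertices.

Under any valuation of n variables on X(Kₘ), two vertices agree on all variables in all shades. Identifying them gives a bounded map onto a finite graph Γ′ with a loop. The valuation lies in the image of Up(X(Γ′)), which satisfies Σ by Lemma 5.

So X(Kₘ) satisfies Σ. By Lemma 4 it refutes σ_{3m}, a contradiction.

### Canonicity

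In a product of graphs, two vertices are adjacent if they are adjacent in every coordinate.

**Lemma 7.** For every k there are finite graphs Δ₁, Δ₂, … without isolated vertices such that χ(Δ₁×⋯×Δₛ) ≥ k for every s, while the infinite product ∏Δₛ is bipartite.

*Proof.* Put εₛ = 2⁻ˢ. Choose a finite subset Δₛ of the unit sphere Sᵏ and a map νₛ : Sᵏ → Δₛ with |x−νₛ(x)| < εₛ. Join u and v when |u+v| < 3εₛ. Each vertex u is adjacent to νₛ(−u).

If |x+y| < εₛ, then ν_j(x) and ν_j(y) are adjacent for all j ≤ s. A proper (k+1)-colouring of Δ₁×⋯×Δₛ would therefore pull back to a cover of Sᵏ by k+1 sets whose closures contain no antipodal pair. The Lyusternik–Schnirelmann–Borsuk theorem says that no such cover exists.

If u₀,…,uₙ = u₀ is a closed walk of odd length in Δₛ, then

2u₀ = ∑_{j<n} (−1)ʲ(u_j + u_{j+1}),

so 2 < 3nεₛ. For fixed n this fails for large s. Hence the infinite product has no odd closed walk. ∎

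Suppose the set Σ′ of non-canonical members of Σ is finite. We make three choices.

1. By Lemma 6, choose ℓ ≥ 2 such that X(Γ) satisfies Σ′ whenever χ(Γ) ≥ ℓ.
2. Choose a finite set Σ″ of canonical members of Σ such that BBI + Σ′ + Σ″ derives σ_{3ℓ}.
3. By Lemma 6, choose k such that X(Γ) satisfies Σ″ whenever χ(Γ) ≥ k.

With the graphs of Lemma 7, put

Γₛ = (Δ₁×⋯×Δₛ) ⊔ K_ℓ and Γ = (∏Δₛ) ⊔ K_ℓ.

The projections Γₛ₊₁ → Γₛ are bounded. So the finite algebras Up(X(Γₛ)) form a chain, and its union A satisfies Σ″.

An ultrafilter of A is a compatible sequence of points of the frames X(Γₛ), that is, a point of X(Γ). A triple is related in Pr(A) iff it is related at every level. For a triple of a single shade, this means that at every level some pair of entries is adjacent. One pair is then adjacent at infinitely many levels, hence at all levels, hence in Γ. The converse and the other cases are immediate. Thus Pr(A) ≅ X(Γ).

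By canonicity, X(Γ) satisfies Σ″. Since χ(Γ) = ℓ, it also satisfies Σ′, and so it satisfies σ_{3ℓ}. This contradicts Lemma 4.

### The stated classes

Total length is a unital cover **I** → **Q**. A fractional-permission heap is a finite partial map from an infinite set of locations to values carrying rational permissions in (0,1]. Composition adds permissions. Total permission is again a unital cover onto **Q**: use scaling for (Split) and unused locations for (Join).

So for each class in the theorem, sound axioms are valid in **Q**. Complete axioms derive every σₘ, by Lemma 3. ∎

## 6. Proof of Theorem 4

A *tile set* is a finite nonempty set T with relations C₁, C₂ ⊆ T². Put d₁ = (1,0) and d₂ = (0,1). A *tiling* is a map τ : ℤ² → T with (τ(z), τ(z+dᵢ)) ∈ Cᵢ for all z and i. Existence of a tiling is undecidable [Be].

Call T *trim* if every tile has a C₁-predecessor and a C₂-predecessor. For trim T, let

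L = T ⊔ {G, G₁, G₂, H₁, H₂, o}.

Define X_T by forbidding exactly the following triples, with inputs in either order:

- (G,G;z) for z ∉ T;
- (G,Hᵢ;z) for z ∉ {G,Gᵢ};
- (t,Hᵢ;t′) for tiles t, t′ with (t,t′) ∉ Cᵢ.

This is a label frame. Unless x = y = G, the set x∘y contains some Gᵢ, and Gᵢ∘z = L. Also G∘G = T, and T∘z = L by trimness.

**Lemma 8.** If Up(X_T) ∈ **R**, then T has a tiling.

*Proof.* A finite label frame is isomorphic to the prime filter frame of its power set. So Theorem 1 gives a cover f : S → X_T. Since X_T is discrete, comparable elements of S have equal labels.

Splitting an element labelled by a tile gives x₀ and y₀, both labelled G, with x₀y₀ defined. Since G ∈ G∘Hᵢ, repeated splitting gives

x_{k+1}h_k ⊑ x_k and y_{k+1}h′_k ⊑ y_k,

where x_k and y_k have label G, h_k has label H₁, and h′_k has label H₂.

By (Mon) and (Ass), every x_k y_l is defined, so its label is a tile. Moreover,

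(x_{k+1}y_l)h_k ⊑ x_k y_l and (x_k y_{l+1})h′_l ⊑ x_k y_l.

Thus (−k,−l) ↦ f(x_k y_l) tiles a quadrant. By compactness, T tiles the plane. ∎

**Lemma 9.** If T has a surjective tiling τ, then X_T has a unital cover by **I**.

*Proof.* Write + for disjoint union. We construct a labelling f on the nonempty members of an increasing chain of finite rings of sets B ⊆ **I**, starting from {∅}. Each set u labelled G, G₁ or G₂ also receives a *position* δu ∈ ℤ². We maintain the following invariants for disjoint nonempty u, v ∈ B.

- **(I1)** If f(u) = f(v) = G, then f(u+v) = τ(δu+δv).
- **(I2)** If f(u) = G and f(v) = Hᵢ, then f(u+v) ∈ {G,Gᵢ} and δ(u+v) = δu+dᵢ.
- **(I3)** If f(u) ∈ T, f(v) = Hᵢ and f(u+v) ∈ T, then (f(u), f(u+v)) ∈ Cᵢ.
- **(I4)** If f(u) = Gᵢ, f(v) = G and f(u+v) ∈ T, then (τ(δu+δv−dᵢ), f(u+v)) ∈ Cᵢ.

The first three exclude all forbidden triples. As in Lemma 5, it suffices to meet one request at a nonempty p ∈ B while adding one prescribed member of **I**. Call the members of B *old*.

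*The new sets.* For (Split), choose a ⊂ p containing a nonempty proper part of every atom of B inside p, and put b = p ∖ a. The *main triple* is (a,b;p). Both a and b are *active*.

For (Join), choose a nonempty interval n disjoint from ⋃B. Put a = (⋃B ∖ p) + n and b = a+p. The main triple is (a,p;b). Only a is active, and b meets every nonempty old set.

A *derived* set is a set c+q other than b, where c is active and q is a nonempty old set disjoint from c. The sets a, b and the derived sets are new and distinct, and each derived set determines c and q. Two of these new sets can be disjoint only in the (Split) case, with one containing a and the other containing b.

*Labels and positions.* Give a and b the requested labels, so that the main triple is allowed. Choose their positions, where needed, as follows.

- **(R1)** Suppose one input of the main triple has label G, the other has label G, G₁ or G₂, and the output has a tile label t. Choose δa so that τ takes the value t at the sum of the input positions. This is possible because a is an input and τ is surjective.
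- **(R2)** Suppose the inputs have labels G and Hᵢ. Make the position of the output equal to that of the G-input plus dᵢ. This is possible because at least one of these two sets is new.

Any remaining choices are arbitrary. Label each derived set c+q as follows.

- If c and q both have label G, use τ(δc+δq).
- If one of them, x, has label G and the other has label Hᵢ, use Gᵢ with position δx+dᵢ.
- Otherwise use o.

Pass to the ring generated by B, a and the prescribed member of **I**. Label all its remaining nonempty sets o.

*Verification.* Let u and v be disjoint, not both old, and neither labelled o.

Suppose first that neither is derived. Then either they are the inputs of the main triple, or their sum is derived with parts u and v. In the first case the invariants follow from (R1), (R2) and the fact that the main triple is allowed. In the second, (I1) and (I2) hold by definition, and (I3) and (I4) are vacuous.

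A derived set never has label G or Hᵢ. So (I1) and (I2) hold throughout the new ring. It remains to check (I3) and (I4) when u is derived.

For (I3), we have u = c+q with f(c) = f(q) = G and f(u) = τ(δc+δq). Assume that f(v) = Hᵢ and that f(u+v) is a tile.

- *Suppose v is old.* By (I2), r = q+v has label G or Gᵢ and position δq+dᵢ. The set u+v = c+r is derived or equals b. By the labelling rule or by (R1), respectively, its label is τ(δc+δq+dᵢ). This gives (I3).
- *Suppose v is new.* Then this is a (Split) step with p = c+v. By (R2), f(p) ∈ {G,Gᵢ} and δp = δc+dᵢ. Now u+v = p+q, with p and q old. If f(p) = G, the old instance of (I1) for p, q gives (I3). If f(p) = Gᵢ, the old instance of (I4) gives it.

So (I3) holds throughout the new ring.

For (I4), we have u = x+h with f(x) = G, f(h) = Hᵢ and δu = δx+dᵢ. If f(v) = G, then (I1) gives f(x+v) = τ(δu+δv−dᵢ). Applying (I3) to x+v and h gives (I4). ∎

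The tiles used by a tiling form a trim subset of T that has a surjective tiling. By Lemmas 8 and 9, an arbitrary tile set T therefore has a tiling iff Up(X_{T′}) ∈ **V** for one of its finitely many trim subsets T′. A decision procedure for **V** on finite BBI algebras would thus decide the tiling problem. ∎

## 7. Proof of Theorem 5

A BBI frame has *cross-split* if, whenever x₁∘x₂ meets y₁∘y₂, there are a, b, c, d with

x₁ ∈ a∘b, x₂ ∈ c∘d, y₁ ∈ a∘c, y₂ ∈ b∘d.

We construct a frame without cross-split that satisfies every sequent valid in all frames with cross-split.

Let L be the set of strictly increasing 11-tuples of natural numbers. For j = 1, 2, write x ∼ⱼ y if x and y are, in either order, the first and last 11 terms of an increasing sequence of length 11+j.

The middle entry of a tuple survives any walk whose step sizes total at most 5, and each ∼ⱼ step moves it by j places. So such a walk cannot be closed if the total is odd. In particular:

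- no pair is related by both ∼₁ and ∼₂;
- no closed walk consists of three ∼₁ steps and one ∼₂ step.

Fix s, t ∈ L with no entry in common. They have no common ∼₁-neighbour.

Allow (x,y;s) iff x ∼₁ y, allow (x,y;t) iff x ∼₂ y, and allow all other triples. This gives a label frame X, because x∘y ⊇ L ∖ {s,t} and every point has infinitely many neighbours of each kind.

**X fails cross-split.** The sets s∘s and s∘t meet. Suppose that

s ∈ a∘b, s ∈ c∘d, s ∈ a∘c, t ∈ b∘d.

- If none of a, b, c, d is e, then b ∼₁ a ∼₁ c ∼₁ d ∼₂ b.
- If a = e, then b = c = s and d ≠ e, so s ∼₁ d and s ∼₂ d.
- If b = e, then a = s, d = t and c ≠ e, so c is a common ∼₁-neighbour of s and t.

Each case is impossible, and the cases c = e and d = e are symmetric.

**Every sequent refuted in X is refuted in a frame with cross-split.** By Lemma 2 it is refuted in a finite filtration of X. By Ramsey's theorem, one class z contains all increasing 11-tuples from some infinite set. This class contains both a ∼₁-pair and a ∼₂-pair. Hence z∘z contains every non-identity point of the filtration.

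If none of x₁, x₂, y₁, y₂ is e, then a = b = c = d = z witnesses cross-split. If x₁ = e, then x₂ ∈ y₁∘y₂, and we take a = b = e, c = y₁ and d = y₂. The other cases are symmetric. ∎
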